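\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.3cm]{geometry}
\def\R{\mathbb{R}}
\def\rn{\mathbb{R}^n}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\Ex{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dens}{dens}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Orlicz domains in the differentiation of integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

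\begin{abstract}
We determine which Orlicz spaces occur as the largest Orlicz space differentiated by a homothecy invariant basis of open sets in $\rn$, $n\ge2$. They are $L^1$ and the spaces contained in $L\log L$ whose upper Boyd index is finite. In particular, a basis that differentiates a class $o(L\log L)$ differentiates $L^1$. This alternative, known for bases of rectangles, is proved in every dimension with no assumption on the shape of the sets. The bases that we construct also disprove a conjecture of Hagelstein, Herden and Stokolos: for a density basis, almost everywhere finiteness of the maximal function does not imply differentiability, even under homothecy invariance.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the differentiation of integrals in $\rn$ along families of sets more general than balls or cubes. Such a family usually recovers a function from its averages only under an integrability assumption, and Orlicz spaces are the traditional scale in which that assumption is measured.

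By a \emph{basis} we mean a nonempty family $\B$ of nonempty bounded open subsets of $\rn$ that is invariant under all homothecies $x\mapsto z+tx$, with $z\in\rn$ and $t>0$. These are the homothecy invariant Busemann--Feller bases of \cite{G}. A basis \emph{differentiates} $f$ if
\begin{equation}\label{diff}
\lim_{\substack{x\in E\in\B\\ \diam E\to0}}\frac1{|E|}\int_E f=f(x)\quad\text{for a.e. }x\in\rn .
\end{equation}
We call the Orlicz space $L^\Phi$ the \emph{optimal Orlicz domain} of $\B$ if $\B$ differentiates every function in $L^\Phi$, and every other Orlicz space with this property is contained in $L^\Phi$. Precise definitions are given in Section~\ref{back}. The problem that we address is to find all the spaces that arise in this way.

For cubes the optimal domain is $L^1$. For boxes with sides parallel to the axes it is $L(\log L)^{n-1}$, by the theorems of Jessen, Marcinkiewicz and Zygmund \cite{JMZ} and of Saks \cite{Saks}. The description of the classes attached to subfamilies of boxes is known as Zygmund's program \cite{St2}. Its model result is the alternative of Stokolos \cite{St1}: a translation invariant basis of planar rectangles with sides parallel to the axes
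\begin{equation}\label{alt}
\text{either differentiates $L^1$, or differentiates no class $o(L\log L)$.}
\end{equation}
When invariance is dropped there is much more freedom; see \cite{G,FKR}.

For invariant bases of arbitrary open sets less is available. Busemann and Feller \cite{BF} characterized those that differentiate $L^\infty$, and Moriy\'on \cite[p.~206]{G} those that differentiate $L^1$. Between these extremes the basic invariant is the halo function, which records the action of the maximal operator on characteristic functions. The lack of structural information about halo functions is stressed in \cite{BH}; see also the survey \cite{H}. To our knowledge, the literature does not decide whether \eqref{alt} survives for general sets, for instance whether $L\sqrt{\log L}$ is the optimal domain of some basis. Nor does it decide this for $\exp L$.

We solve the problem for $n\ge2$. According to Theorem~\ref{T:main}, the space $L^\Phi$ is the optimal Orlicz domain of some basis if and only if
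\begin{equation}\label{answer}
L^\Phi=L^1,\qquad\text{or}\qquad L^\Phi\subset L\log L\ \text{ and }\ I_\Phi<\infty,
\end{equation}
where $I_\Phi$ is the upper Boyd index. We prove the necessity of \eqref{answer} for $n=1$ as well. Its sufficiency on the line is not settled here.

Our starting point is the approach of Cianchi and Musil \cite{CM} to optimal domains in Sobolev embeddings, which builds on \cite{Mu} and was later put in abstract form in \cite{MPT}. There, testing on characteristic functions singles out the only possible optimal space. Estimates for general functions are recovered by cutting at a sequence of levels, and a Boyd index decides whether an optimal space exists. In our setting this scheme shows that an optimal domain must be built upon the halo function and must have finite upper index (Theorem~\ref{T:index}).

Two further results are needed. Theorem~\ref{T:gap} extends \eqref{alt} to all bases. Theorem~\ref{T:real} produces, for every finite-valued Young function $\Phi$ growing at least like $t\log t$, a basis whose maximal operator behaves like the Orlicz maximal operator associated with $\Phi$. Neither result depends on the halo conjecture discussed in \cite{G,H}.

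The construction has a second application. Besicovitch \cite{Bes} proved that an integrable function in the plane is differentiated by rectangles as soon as its strong maximal function is finite a.e. De Guzm\'an and Men\'arguez \cite[p.~106]{G} extended this to density bases of centrally symmetric convex sets, and Oniani \cite{O} treated further convex bases. Hagelstein, Herden and Stokolos \cite[Section~4]{HHS} conjectured that the implication holds for every translation invariant density basis of open sets. Corollary~\ref{C:bes} shows that it fails even for homothecy invariant ones.

Section~\ref{back} fixes notation, and Section~\ref{main} contains the statements and some examples. Necessary conditions are the subject of Section~\ref{halo}, and the construction is carried out in Section~\ref{constr}. The proofs are completed in Section~\ref{proofs}.

\section{Background}\label{back}

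We write $\av fE$ for the mean of $f$ over $E$, $B_r$ for the closed ball of radius $r$ centered at $0$, and $Q_0=[0,1)^n$. Cubes and boxes have sides parallel to the axes. The homothecy $g(x)=z+tx$ is identified with the point $(z,t)\in\rn\times(0,\infty)$, and $t$ is called its ratio.

\subsection{Young functions and the upper Boyd index}
A Young function is a convex, left-continuous function $\Phi\colon[0,\infty)\to[0,\infty]$ with $\Phi(0)=0$ that is not constant on $(0,\infty)$. Given non-decreasing functions $\Phi$ and $\Psi$, we say that $\Psi$ \emph{dominates} $\Phi$ if $\Phi(t)\le\Psi(ct)$ for some $c>0$ and all large $t$. Two functions are \emph{equivalent} if each dominates the other. We say that $\Phi$ has \emph{polynomial growth} if it is dominated by a power.

The upper Boyd index of a finite-valued Young function is
\[
I_\Phi=\inf_{t>1}\frac1{\log t}\,\log\limsup_{s\to\infty}\frac{\Phi(st)}{\Phi(s)},
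\]
and $I_\Phi=\infty$ if $\Phi$ takes the value $\infty$. Thus $I_\Phi<\infty$ if and only if $\Phi$ is finite-valued and $\Phi(2t)\le C\Phi(t)$ for large $t$. In this case $\Phi$ has polynomial growth.

We call $\Phi$ \emph{normalized} if $\Phi(t)=t$ on $[0,1]$. Every Young function is equivalent to a normalized one, namely $\max\{t,\Phi(ct)\}$ with $c$ small.

\subsection{Orlicz spaces}
Since \eqref{diff} is a local property, $L^\Phi$ denotes the space of measurable functions $f$ with bounded support such that $\int\Phi(c|f|)<\infty$ for some $c>0$. Then $L^\Psi\subset L^\Phi$ if and only if $\Psi$ dominates $\Phi$. For a cube $Q$ we set
\[
\|f\|_{\Phi,Q}=\inf\bigl\{\lambda>0:\av{\Phi(|f|/\lambda)}Q\le1\bigr\}.
\]
If $\Phi$ is normalized, then $\av{|f|}Q\le\|f\|_{\Phi,Q}$ and $\|1\|_{\Phi,Q}=1$.

\subsection{Maximal operators and halo functions}
The maximal operator and the halo function of a basis $\B$ are
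\[
M_\B f(x)=\sup_{x\in E\in\B}\av{|f|}E,\qquad
\phi_\B(u)=\sup_{0<|A|<\infty}\frac{|\{M_\B\chi_A>1/u\}|}{|A|}\quad\text{for $u>1$}.
\]
The image of a basis under an invertible affine map is a basis with the same halo function. If $0\le f\le T$ and $0<t<T$, then
\begin{equation}\label{fuzzy}
|\{M_\B f>t\}|\le\frac{\phi_\B(T/t)}{T}\int f .
\end{equation}
To see this, take finitely many sets of $\B$ on which the mean of $f$ exceeds $t$. In each atom $S$ of the partition of their union that they generate, choose a subset of measure $T^{-1}\int_Sf$, and test $\phi_\B$ on the union of these subsets. Applying \eqref{fuzzy} to $f=\chi_A$ with $T\ge1$ shows that $\phi_\B(u)/u$ is non-decreasing.

A basis differentiates $L^\infty$ if and only if $\phi_\B$ is finite-valued \cite{BF}. It is then called a \emph{density basis}. It follows that a density basis differentiates $f$ whenever
\begin{equation}\label{tail}
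M_\B\bigl(f\chi_{\{|f|>T\}}\bigr)\to0\ \text{ in measure along a sequence $T\to\infty$.}
\end{equation}
A basis is \emph{regular} if $\inf_{E\in\B}|E|/(\diam E)^n>0$. A regular basis differentiates $L^1$, and its halo function is equivalent to $u$, by the Hardy--Littlewood maximal theorem.

\section{Main results}\label{main}

We begin with the characterization announced in \eqref{answer}.

\begin{theorem}[Optimal Orlicz domains]\label{T:main}
Let $n\ge2$ and let $\Phi$ be a Young function. The space $L^\Phi$ is the optimal Orlicz domain of some basis in $\rn$ if and only if either $\Phi$ is equivalent to $t$, or $\Phi$ dominates $t\log t$ and $I_\Phi<\infty$. The ``only if'' part also holds for $n=1$.
\end{theorem}

\begin{example}
Let $n\ge2$. The space $L^p(\log L)^\alpha$, with $1<p<\infty$ and $\alpha\in\R$, is always the optimal domain of a basis. The space $L(\log L)^\alpha$, with $\alpha\ge0$, is one if and only if $\alpha=0$ or $\alpha\ge1$. None of the spaces
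\[
L\log\log L,\qquad L\log L/\log\log L,\qquad \exp L^\beta\ \ (\beta>0),\qquad L^\infty
\]
is the optimal domain of any basis.
\end{example}

The necessity part rests on the next two theorems.

\begin{theorem}[The index condition]\label{T:index}
Let $n\ge1$, and assume that a basis $\B$ differentiates $L^\Phi$. Then $L^\Phi$ is the optimal Orlicz domain of $\B$ if and only if $\Phi$ is equivalent to $\phi_\B$. In this case $I_\Phi<\infty$.
\end{theorem}

\begin{theorem}[The gap between $L^1$ and $L\log L$]\label{T:gap}
Let $n\ge1$, and let $\B$ be a basis that is not regular. If $\phi_\B$ has polynomial growth, then
\begin{equation}\label{gap}
\liminf_{u\to\infty}\frac{\phi_\B(u)}{u\log u}>0 .
\end{equation}
Consequently, a basis that differentiates $L^\Phi$ for some Young function $\Phi(t)=o(t\log t)$ is regular, and hence differentiates $L^1$.
\end{theorem}

Sufficiency comes from the following result, in which no index condition is imposed.

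\begin{theorem}[Bases of prescribed weak type]\label{T:real}
Let $n\ge2$, and let $\Phi$ be a finite-valued normalized Young function that dominates $t\log t$. There exist a basis $\B$ and a constant $C$ such that every locally integrable $f\ge0$ satisfies
\begin{equation}\label{upper}
|\{M_\B f>10\}|\le C\int_{\rn}\Phi(f)
\end{equation}
and, for every open cube $Q$ and every $x\in Q$,
\begin{equation}\label{lower}
\sup\bigl\{\av fE: x\in E\in\B,\ \diam E\le\diam Q\bigr\}\ge\tfrac14\|f\|_{\Phi,Q}.
\end{equation}
In particular, $\phi_\B$ is equivalent to $\Phi$.
\end{theorem}

Theorems~\ref{T:gap} and \ref{T:real} at once yield a list of all halo functions of polynomial growth.

\begin{corollary}[Halo functions]
Let $n\ge2$. A Young function of polynomial growth is equivalent to the halo function of a basis if and only if it is equivalent to $t$ or dominates $t\log t$.
\end{corollary}

When $I_\Phi=\infty$, the basis of Theorem~\ref{T:real} has no optimal Orlicz domain, by Theorem~\ref{T:index}. It also violates the conclusion of Besicovitch's theorem.

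\begin{corollary}[Failure of the Besicovitch property]\label{C:bes}
Let $n$, $\Phi$ and $\B$ be as in Theorem~\ref{T:real}, and assume that $I_\Phi=\infty$. Then $\B$ is a density basis, and there is a nonnegative $f\in L^\Phi$ such that $M_\B f<\infty$ a.e., although $\B$ does not differentiate $f$.
\end{corollary}

\begin{example}
If $\Phi$ is equivalent to $e^t$, the function in Corollary~\ref{C:bes} belongs to every $L^p$ with $p<\infty$. One may also take $\Phi'(t)=\max\{\log t,\log^2t_j\}$ on $[t_j,t_{j+1})$, where $t_j$ increases rapidly. Then $I_\Phi=\infty$ and $\Phi$ is dominated by $t\log^2t$, so that $M_\B$ is bounded on $L^p(\rn)$ for every $p>1$.
\end{example}

\section{Halo functions and optimal Orlicz domains}\label{halo}

In this section $\B$ is a basis, $M=M_\B$ and $\phi=\phi_\B$. The first lemma is a variant of a classical resonance argument; compare \cite[Chapter III]{G}.

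\begin{lemma}\label{L:test}
If $\B$ differentiates $L^\Phi$, then for every $c>0$ there is a constant $C$ such that $\phi(u)\le C(\Phi(cu)+1)$ for $u>1$.
\end{lemma}

\begin{proof}
Otherwise there are numbers $u_k>1$, sets $A_k$ and compact sets $F_k\subset\{M\chi_{A_k}>1/u_k\}$ such that
\[
|F_k|>2^{k+1}\bigl(\Phi(cu_k)+1\bigr)|A_k|\quad\text{for $k\ge1$}.
\]
Cover $F_k$ by finitely many sets of $\B$ that meet it and in which $A_k$ has density greater than $1/u_k$. We may assume that $A_k$ lies in their union. By Vitali's theorem, almost all of $Q_0$ is covered by disjoint homothets $gF_k\subset Q_0$, with ratios so small that the images of those finitely many sets have diameter less than $1/k$. The union $A_k'$ of the corresponding sets $gA_k$ has measure at most $|A_k|/|F_k|$.

The function $f=\sup_ku_k\chi_{A_k'}$ has bounded support, and $\int\Phi(cf)+|\{f\ne0\}|\le\frac12$. The upper limit of its averages in \eqref{diff} is at least $1$ a.e. in $Q_0$. Hence $f\in L^\Phi$ is not differentiated, a contradiction.
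\end{proof}

The next lemma plays the role of the enlargement procedure of \cite{Mu,CM}.

\begin{lemma}\label{L:enlarge}
Let $\B$ be a density basis, and let $1\le S_1<S_2<\dots$ tend to infinity. Then $\B$ differentiates $L^\Theta$ for a Young function $\Theta$ such that $\Theta(S_j)\le\phi(2^jS_j)$ for every $j$.
\end{lemma}

\begin{proof}
The numbers $\theta_j=\phi(2^jS_j)/S_j$ increase with $j$. Set $S_0=0$, and define $\Theta$ by $\Theta(0)=0$ and $\Theta'=\theta_j$ on $(S_{j-1},S_j)$. Then $\Theta(S_j)\le\theta_jS_j$, as required.

Let $f\ge0$ satisfy $\int\Theta(2f)<\infty$, and set $f_j=f\chi_{\{S_{j-1}<f\le S_j\}}$. By convexity, $\sum_j\theta_j\int f_j\le\int\Theta(2f)$. By \eqref{fuzzy},
\[
\Bigl|\Bigl\{M\Bigl(\sum_{j>k}f_j\Bigr)>2^{-k}\Bigr\}\Bigr|\le\sum_{j>k}|\{Mf_j>2^{-j}\}|\le\sum_{j>k}\theta_j\int f_j\to0\quad\text{as $k\to\infty$.}
\]
Thus \eqref{tail} holds.
\end{proof}

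We turn to \eqref{gap}. A basis can fail to be regular because its sets have flat convex hulls, or because they fill little of their convex hulls. In the first case we adapt the Rademacher construction of Stokolos \cite{St1,St2}.

\begin{lemma}\label{L:flat}
Assume that $\B$ is not regular, and that $|E|\ge c_0|\conv E|$ for some $c_0>0$ and all $E\in\B$. Then \eqref{gap} holds.
\end{lemma}

\begin{proof}
There are sets in $\B$ of diameter $1$ whose convex hulls have volume, and hence minimal width, tending to $0$. In particular $n\ge2$. After passing to a subsequence and rotating the axes, their widths in the directions $x_1$ and $x_2$ tend to $1$ and $0$, respectively.

Fix $K\in\N$, set $\lambda=2^{-K-1}$, and let $\eps>0$ be small depending on $K$ and $n$. We choose sets $E_1,\dots,E_K\in\B$ containing $0$, and integer powers of two $\alpha_0<\dots<\alpha_K$ and $\beta_0>\dots>\beta_K$, starting from $\alpha_0=\beta_0=1$. Given $\alpha_{i-1}$ and $\beta_{i-1}$, take $E_i$ with $x_1$-width at least $\alpha_{i-1}/\eps$ and $x_2$-width at most $\eps\beta_{i-1}$. Then take $\alpha_i\ge\eps^{-1}\diam E_i$, and $\beta_i$ so small that $\beta_i(\diam E_i)^{n-1}\le\eps|E_i|$.

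Let $X_l$ and $Y_l$ be the sets where the fractional part of $x_1/\alpha_l$, respectively $x_2/\beta_l$, is less than $\frac12$. Write $\dens$ for the density of a periodic set. With respect to it these $2K+2$ sets are independent. Define
\[
V_i=\bigcap_{l\ge i}X_l\cap\bigcap_{l<i}Y_l,\qquad W_i=\bigcap_{l<i}X_l\cap\bigcap_{l\ge i}Y_l .
\]
The set $A=V_i\cap W_i$ does not depend on $i$. We have $\dens A=\lambda^2$, $\dens W_i=\lambda$ and $\dens(V_i\cap V_j)=2^{-|i-j|}\lambda$.

We claim that $|W_i\cap S|\le2\lambda|S|$ for every translate $S$ of $\conv E_i$. The set $\bigcap_{l\ge i}Y_l$ has period $\beta_i$ in $x_2$, and lines meet $S$ in intervals. So its characteristic function can be replaced by its mean in the computation of $|W_i\cap S|$, with an error $O(\eps|S|)$. The area of the section of $S$ at height $x_1$ is a unimodal function, bounded by $n|S|$ divided by the $x_1$-width of $S$. Hence the same can be done with $\bigcap_{l<i}X_l$, which has period $\alpha_{i-1}$. The claim follows.

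The function $h_i(x)=\av{\chi_A}{E_i+x}$ is therefore at most $2\lambda/c_0$, and its mean is $\lambda^2$. For $y\in E_i$, the set of $x\notin V_i$ with $x+y\in V_i$ has density at most $(K+1)\eps\le\lambda^2/4$. So the mean of $h_i(1-\chi_{V_i})$ is at most $\lambda^2/4$. It follows that $H_i=V_i\cap\{h_i>\lambda/4\}$ has density at least $c_0\lambda/4$. Since $\sum_{i,j}\dens(H_i\cap H_j)\le3K\lambda$, the Cauchy--Schwarz inequality gives
\[
\dens\bigcup_iH_i\ge c_0^2K\lambda/48 .
\]
On this union $M\chi_A>\lambda/4$. Restricting $A$ to large cubes, we get $\phi(2^{K+3})\ge c_0^2K2^{K+1}/48$ for every $K$.
\end{proof}

In the second case we work with homothets of a single set. Until the end of the section we assume that
\begin{equation}\label{poly}
\phi(u)\le C_0u^p\quad\text{for $u>1$},
\end{equation}
where $p\ge1$. Constants depend only on $n$, $p$ and $C_0$. Let $E\in\B$ satisfy
\begin{equation}\label{john}
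B_{1/n}\subset\overline{\conv E}\subset B_1,
\end{equation}
and let $\mu$ be the uniform probability measure on $E$. For $r\in\{1,\frac12,\frac14,\dots\}$, let $N(r)$ be the number of dyadic cubes of side $r$ that meet $E$, and set
\[
m(r)=N(r)r^n/|E| .
\]
The dilations about $y$ act unitarily on $L^2(\rn)$ by $U_y^sf(x)=e^{ns/2}f(y+e^s(x-y))$. Define
\[
P_{y,r}=\frac1r\int_0^rU_y^s\,ds,\qquad q(r)=\frac1{|E|}\int\|P_{y,r}\chi_E\|_2^2\,d\mu(y).
\]
The following lemma says that if $E$ is sparse at scale $r$, then dilations of size $r$ about a typical point of $E$ move $E$ off itself.

\begin{lemma}\label{L:dil}
Under assumptions \eqref{poly} and \eqref{john} there are constants $C\ge1$ and $\gamma>0$ such that $\limsup_{r\to0}m(r)\le C$ and $q(r)\le Cm(r)^{-\gamma}$ for every $r$.
\end{lemma}

\begin{proof}
We first show that, for every unit vector $\nu$, every $b\in\R$ and $0<w\le1$,
\begin{equation}\label{slab}
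\theta:=\mu\bigl(\{|x\cdot\nu-b|\le w\}\bigr)\le Cw^{1/p}.
\end{equation}
We may assume that $\theta>0$, whence $|b|\le2$. Consider the homothecies $g(x)=b\nu+t(x-b\nu)+v$, with $1\le t\le2$, $v\perp\nu$ and $|v|\le1$. The set $A=B_9\cap\{|x\cdot\nu-b|\le2w\}$ has density at least $\theta$ in each $gE$. By \eqref{john} there is $z\in E$ with $|z\cdot\nu-b|\ge1/(2n)$, and the points $g(z)$ fill a set of measure at least $c>0$. Hence $c\le\phi(2/\theta)|A|\le C\theta^{-p}w$, which is \eqref{slab}.

Let $C_1\ge\sqrt n$ be a large constant. Let $\vartheta=\vartheta(r)$ be the probability that $z+v\in E$, where $z$ has law $\mu$ and $v$ is independent and uniform in $B_{C_1r}$. The function $f(x)=\av{\chi_E}{x+B_{2C_1r}}$ has integral $|E|$, is bounded by $1$, and has mean at least $2^{-n}\vartheta$ on $E+v$ for every $v\in B_{C_1r}$. By \eqref{fuzzy},
\begin{equation}\label{mtheta}
m(r)\le|E+B_{C_1r}|/|E|\le C\vartheta^{-p}.
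\end{equation}
Since $\vartheta\to1$ as $r\to0$, the first assertion follows.

The operator $T=\int P_{y,r}^*P_{y,r}\,d\mu(y)$ is positive semidefinite. By the spectral theorem and Jensen's inequality, $\int_ET^n\chi_E\ge q(r)^n|E|$. Let $z_0,y_1,\dots,y_n$ have law $\mu$, and let $s_1,\dots,s_n$ have the triangular density on $[-r,r]$, all variables being independent. Set $z_i=y_i+e^{s_i}(z_{i-1}-y_i)$. Expanding $T^n$, we obtain
\[
q(r)^n\le C\,\Pb(z_n\in E).
\]
Now
\[
z_n-z_0=\sum_{i=1}^n\alpha_i(y_i-z_0),\qquad\alpha_i=(1-e^{s_i})e^{s_{i+1}+\dots+s_n}.
\]
The map $s\mapsto\alpha$ is triangular and injective, with Jacobian bounded away from $0$. Hence, given $z_0,y_1,\dots,y_n$, the vector $z_n-z_0$ lies in $B_{C_1r}$ and has density at most $Cr^{-n}/\Delta$, where $\Delta=|\det(y_1-z_0,\dots,y_n-z_0)|$.

The number $\Delta$ is the product of the distances from $y_i$ to the affine span of $z_0,y_1,\dots,y_{i-1}$. So \eqref{slab} gives $\Pb(\Delta\le w^n)\le Cw^{1/p}$, and
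\[
q(r)^n\le C\bigl(w^{1/p}+w^{-n}\vartheta\bigr).
\]
Take $w=\vartheta^{1/(n+1)}$ and use \eqref{mtheta}.
\end{proof}

We now find $K$ homothets of $E$ whose union has measure comparable to $K|E|$, and whose intersection has measure at least $C^{-K}|E|$. The pairwise intersections are controlled by averaging over the ratios, much as in Kaufman's proof of the projection theorem \cite{Ka}.

\begin{lemma}\label{L:dust}
If \eqref{poly} holds and $\inf_{E\in\B}|E|/|\conv E|=0$, then \eqref{gap} holds.
\end{lemma}

\begin{proof}
With $C$ and $\gamma$ as in Lemma~\ref{L:dil}, fix $\Lambda>\max\{2^n,C\}$ such that $C\Lambda^{-\gamma}\le\frac14$. Let $J\in\N$ and $K=2^J$. By John's theorem, after an affine change of variables there is $E\in\B$ satisfying \eqref{john} and $|E|\le\Lambda^{-J}$. For $1\le j\le J$, let $r_j$ be the smallest $r$ with $m(r)\ge\Lambda^j$. It exists because $m(1)\ge\Lambda^J$ and $m(r)<\Lambda$ for small $r$. As $m(r)\le2^nm(r/2)$, we have
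\begin{equation}\label{rj}
m(r_j)\le2^n\Lambda^j,\qquad r_1+\dots+r_j\le2r_j\le2,\qquad q(r_j)\le4^{-j}.
\end{equation}

Consider the binary tree with $K$ leaves. Denote the height of a vertex $v$ by $j(v)$, the leaves having height $0$. Assign to the root a dyadic cube of side $r_J$, chosen according to $\mu$. If $v$ has received the cube $Q_v$, its two children independently receive dyadic subcubes of side $r_{j(v)-1}$, chosen according to $\mu$ conditioned on $Q_v$. The leaves $\omega$ receive points $x_\omega$ in the same way. Each $x_\omega$ has law $\mu$. The joint density of the points is zero outside $E^K$ and, where it is not zero, equals
\begin{equation}\label{joint}
|E|^{-K}\prod_v\mu(Q_v)^{-1}.
\end{equation}
Here and below $v$ runs over the $K-1$ internal vertices.

Independently, attach to each edge from height $j$ to height $j-1$ an independent variable uniform in $[0,r_j]$. Let $-\log\tau_\omega$ be the sum of these variables along the path from the root to $\omega$, so that $e^{-2}\le\tau_\omega\le1$. Set
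\[
E_\omega=\tau_\omega(E-x_\omega),\qquad F=\bigcap_\omega E_\omega .
\]

\emph{The union is large.} Suppose that the paths to $\omega$ and $\omega'$ separate at height $j$. Condition on everything except the variables on the two edges where they separate. Then $\chi_{E_\omega}$ and $\chi_{E_{\omega'}}$ are independent. The conditional expectation of $\chi_{E_\omega}$ has $L^2$ norm at most $\|P_{x_\omega,r_j}\chi_E\|_2$, and similarly for $\omega'$. By the Cauchy--Schwarz inequality, $\Ex|E_\omega\cap E_{\omega'}|\le q(r_j)|E|$. Owing to \eqref{rj},
\[
\Ex\sum_{\omega\ne\omega'}|E_\omega\cap E_{\omega'}|\le K|E|.
\]
So $\int(\sum_\omega\chi_{E_\omega})^2\le11K|E|$ with probability at least $\frac9{10}$. Since $\sum_\omega|E_\omega|\ge e^{-2n}K|E|$, in that event
\begin{equation}\label{bigunion}
\Bigl|\bigcup_\omega E_\omega\Bigr|\ge cK|E| .
\end{equation}

\emph{The intersection is not too small.} For each $v$, the variable $1/(N(r_{j(v)})\mu(Q_v))$ has mean at most $1$, and so does the positive part of its logarithm. By Markov's inequality the event
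\[
\mathcal G=\Bigl\{\prod_v\mu(Q_v)^{-1}\le e^{10K}\prod_vN(r_{j(v)})\Bigr\}
\]
has probability at least $\frac9{10}$.

Fix the numbers $\tau_\omega$, and put $b_\omega=\tau_\omega x_\omega$. By \eqref{joint}, on $\mathcal G$ the density of $(b_\omega)$ is at most $C^K|E|^{-K}\prod_vN(r_{j(v)})$. For each $v$ let $d_v=b_\omega-b_{\omega'}$, where $\omega$ and $\omega'$ are the leftmost leaves of the two subtrees below $v$. The points $x_\omega,x_{\omega'}$ lie in $Q_v$, and $|\tau_\omega-\tau_{\omega'}|\le2r_{j(v)}$. Hence $|d_v|\le Cr_{j(v)}$.

The vectors $d_v$, together with the vector $b_{\omega_0}$ at the leftmost leaf, are volume-preserving linear coordinates for $(b_\omega)$. Given all the $d_v$, the conditions $b_\omega\in\tau_\omega E$ confine $b_{\omega_0}$ to a translate of $F$, and $|F|$ depends only on the $d_v$. Consequently,
\[
\Pb\bigl(\mathcal G\cap\{|F|\le\lambda|E|\}\bigr)\le\lambda\,C^K\prod_vm(r_{j(v)})\le\lambda\,C_2^K\quad\text{for $\lambda>0$},
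\]
with $C_2>1$. We have used \eqref{rj} and the inequality $\sum_vj(v)\le2K$.

Given a large $u$, let $\lambda=2/u$, and let $K$ be the largest power of two with $\lambda C_2^K\le\frac1{10}$. Then $K\ge c\log u$. With positive probability, \eqref{bigunion} holds and $|F|>\lambda|E|$. A set $A\subset F$ of measure $\lambda|E|$ has density greater than $1/u$ in each $E_\omega$. Thus $\phi(u)\ge cK/\lambda\ge c'u\log u$.
\end{proof}

\section{Bases with prescribed averages}\label{constr}

Throughout this section $n\ge2$. A \emph{kernel} is a function on $Q_0$ with integral $1$ that takes a constant positive rational value on each dyadic cube of some fixed side. It is extended by $0$ outside $Q_0$. We show that averages against kernels can be imitated by averages over sets, with an error controlled in $L\log L$.

\begin{proposition}\label{P:transfer}
Let $\mathcal K$ be a nonempty family of kernels. There are kernels $k_m\in\mathcal K$ and nonempty open sets $E_m\subset Q_0$, $m\ge1$, with the following properties.
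\begin{enumerate}[\rm(i)]
\item Each $k\in\mathcal K$ is the weak$^*$ limit in $L^\infty$ of a subsequence of $\chi_{E_m}/|E_m|$.
\item Let $f\ge0$ be bounded, with bounded support. The union of all homothets $gE_m$ such that
\begin{equation}\label{bad}
\av f{gE_m}>10,\qquad\int(f\circ g)\,k_m\le2,\qquad\av{f\log(e+f)}{gQ_0}\le1
\end{equation}
has measure at most $C\int f\log(e+f)$, where $C$ depends only on $n$.
\end{enumerate}
\end{proposition}

The sets $E_m$ are finite stages of random Cantor-type constructions. Random Cantor sets were used for centered differentiation theorems by \L aba and Pramanik \cite{LP}. We obtain $E_m$ from $k_m$ by rounding one binary digit at a time, a device from discrepancy theory \cite{LSV}. Unions of homothets are estimated by a recursion modelled on the comparison between percolation and capacity on trees, due to Lyons \cite{Ly}. Different stages use cells of different eccentricities. This allows us to sum their contributions by the chain rule for mutual information, which we record first.

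Write $x=(x_1,x')\in\R\times\R^{n-1}$. For $i,j\in\Z$, let $\D_{i,j}$ be the grid of dyadic boxes with side $2^{-i}$ in $x_1$ and $2^{-j}$ in the other variables. Let $a_{i,j}$ be the conditional expectation of a function $a$ on this grid. A function is \emph{of product type} on $\D_{i,j}$ if on each box of the grid it has the form $p_1(x_1)p_2(x')$.

\begin{lemma}\label{L:entropy}
Let $a=\lambda+f$, where $\lambda>0$ and $f\ge0$ is bounded, with bounded support. For a rectangle $\Delta=[i,i']\times[j,j']$ with integer vertices, set
\[
p_\Delta=\frac{a_{i',j}\,a_{i,j'}}{a_{i,j}},\qquad I(a,\Delta)=\int a_{i',j'}\log\frac{a_{i',j'}}{p_\Delta}.
\]
Then $p_\Delta$ is of product type on $\D_{i,j}$, and
\begin{equation}\label{gibbs}
\int a_{i',j'}\,b\le I(a,\Delta)+\int p_\Delta(e^b-1)
\end{equation}
for every bounded $b$ with bounded support. If no unit lattice square lies in more than three members of a finite family of rectangles, then the sum of $I(a,\Delta)$ over the family is at most $3\int a\log(a/\lambda)$.
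\end{lemma}

\begin{proof}
On a box of $\D_{i,j}$, the function $a_{i',j}$ depends only on $x_1$, and $a_{i,j'}$ only on $x'$. So $p_\Delta$ is of product type, and has the same integral as $a$ on each such box. Integrating the inequality $\alpha b\le\alpha\log(\alpha/p)-\alpha+pe^b$ gives \eqref{gibbs}. The choice $b=0$ shows that $I(a,\Delta)\ge0$.

Set $H(i,j)=\int a_{i,j}\log(a_{i,j}/\lambda)$. By Jensen's inequality, $H$ is non-decreasing in each variable, and $0\le H\le\int a\log(a/\lambda)$. Moreover,
\[
I(a,\Delta)=H(i',j')-H(i',j)-H(i,j')+H(i,j).
\]
Thus $I(a,\cdot)$ is a nonnegative additive function of rectangles, bounded by $\int a\log(a/\lambda)$.
\end{proof}

Given $L,d\in\N$, we refer to the boxes of $\D_{L,L+d}$ as \emph{cells}. A \emph{sign function} is a function $\xi\colon\rn\to\{-1,1\}$ that is constant on cells. The symbol $\tilde\xi$ denotes the random sign function with independent uniform signs. An \emph{elementary set} is a finite union of boxes. Given $l\in\N$ and a closed unit lattice cube $P$, we call a homothecy $g$ \emph{adapted to $P$} if its ratio lies in $[1,2^l]$ and $g\overline{Q_0}$ meets $P$.

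\begin{lemma}\label{L:signs}
For every $J\in\N$ and $\eps>0$ there is $l\in\N$, with $2^{-l}\le\eps$, such that the following holds. Let $d\in\N$, and let $\mathcal Y$ be a finite family of elementary sets. For every sufficiently large $L$ there is a sign function $\xi$ such that
\begin{equation}\label{mix}
\Bigl|\int_Pp(x)\bigl(G(x,\xi)-\Ex G(x,\tilde\xi)\bigr)\,dx\Bigr|\le\eps
\end{equation}
whenever:
\begin{itemize}
\item $P$ is a unit lattice cube and $g_1,\dots,g_J$ are adapted to $P$;
\item $|p|\le1$, and $p$ is of product type on $\D_{L-2l,L+d-2l}$;
\item $|G|\le1$, and $G(x,\xi)$ is a function of the numbers $\chi_Y(g_j^{-1}x)$ and $\xi(g_j^{-1}x)$, with $Y\in\mathcal Y$ and $j\le J$.
\end{itemize}
\end{lemma}

\begin{proof}
We may take $L\ge2l$ and, by translation, $P=\overline{Q_0}$. For $\omega\in\{-1,1\}^J$, let $X_\omega(x)$ be the indicator of the event that $\xi(g_j^{-1}x)=\omega_j$ for all $j$, minus the probability of that event under $\tilde\xi$. Set
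\[
D(\xi)=\sum_\omega\sum_R\ \sup_{|p_1|,|p_2|\le1}\Bigl|\int_RX_\omega(x)p_1(x_1)p_2(x')\,dx\Bigr|,
\]
where $R$ runs over the boxes of $\D_{L-2l,L+d-2l}$ in $P$. The boxes $R$ that meet some $g_j(\partial Y)$ have total measure tending to $0$ as $L\to\infty$, uniformly in the $g_j$. The other boxes contribute at most $D(\xi)$ to \eqref{mix}. So it suffices to find $\xi$ with $D(\xi)\le3\eps/4$ for all adapted $g_1,\dots,g_J$.

By two applications of the Cauchy--Schwarz inequality, each supremum in $D$ is at most $|R|$ times the fourth root of the mean of
\[
X_\omega(x_1,x')X_\omega(y_1,x')X_\omega(x_1,y')X_\omega(y_1,y')
\]
over $x,y\in R$. For random signs this product has expectation $0$, unless one of the $J$ cells involved in the first factor is also involved in another factor. The sides of the image of a cell under $g_j$ are at most $2^{-l}$ times those of $R$. Hence, for fixed $x$, such a coincidence occurs for a proportion at most $3J^22^{-l}$ of the points $y$. Thus
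\[
\Ex D(\tilde\xi)\le2^J(3J^22^{-l})^{1/4}\le\eps/4
\]
for an $l$ depending only on $J$ and $\eps$.

Let $\varrho\le2^{-L}$ be the volume of a cell. For fixed $g_1,\dots,g_J$, the quantity $D$ depends on $O(1/\varrho)$ signs, and changing one sign changes $D$ by $O(\varrho)$. The implied constants here and below do not depend on $L$. By the bounded differences inequality \cite{McD},
\[
\Pb\bigl(D(\tilde\xi)>\eps/2\bigr)\le\exp(-c2^L).
\]
The compact set of adapted $J$-tuples has a $4^{-L}$-net with $e^{O(L)}$ points. For large $L$ there is therefore a $\xi$ with $D(\xi)\le\eps/2$ on the net. Moving the $g_j$ by $4^{-L}$ changes the cells containing the points $g_j^{-1}x$ only for $x$ in a set of measure $O(2^{-L})$. So it changes $D$ by $O(2^{-L})$, and the conclusion follows.
\end{proof}

\subsection{The construction}
List the countable family $\mathcal K$ as $k_1,k_2,\dots$, each kernel appearing infinitely often. Write $k_m=\kappa_0/V$, where $\kappa_0$ is integer-valued, $V=\int\kappa_0\ge1$, and $\kappa_0\le2^N$ with $N\ge1$. We use the same $V$ and $N$ for all occurrences of a kernel, and usually omit the index $m$. Choose $0=T_0<T_1<\dots$ such that
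\begin{equation}\label{Tm}
\log T_m\ge2^N+m .
\end{equation}
Set $J=2^n4^{N(N+2)}$. We write $O_m(\cdot)$ when the implied constant depends only on $n$, $m$, $N$ and $T_m$. The number $\eps=\eps_m$ is chosen sufficiently small in terms of these quantities, and $l$ is given by Lemma~\ref{L:signs}.

Given sign functions $\xi_1,\dots,\xi_N$, each with its own cells, define
\begin{equation}\label{round}
G_i=\{2^{1-i}\kappa_{i-1}\text{ is odd}\},\qquad\kappa_i=\kappa_{i-1}+2^{i-1}\xi_i\chi_{G_i}\quad\text{for $1\le i\le N$.}
\end{equation}
The values of $\kappa_i$ are multiples of $2^i$ in $[0,2^N]$, and
\begin{equation}\label{Gk}
2^{i-1}\chi_{G_i}\le\kappa_{i-1}.
\end{equation}
Let $E=E_m$ be the interior of $\{\kappa_N=2^N\}$. Then $\kappa_N=2^N\chi_E$ a.e.

For $\eta\in\{-1,1\}^N$, let $Y_0^\eta$ be the set where the recursion \eqref{round}, run with the constant signs $\eta_i$, ends at $2^N$. Averaging over $\eta$ preserves the value at each step. So $x$ lies in $Y^\eta_0$ for exactly $\kappa_0(x)$ choices of $\eta$. With $Y_i^\eta=Y_{i-1}^\eta\cap\{\xi_i=\eta_i\}$, we have
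\begin{equation}\label{Y}
\sum_\eta|Y_0^\eta|=V,\qquad E\subset\bigcup_\eta Y_N^\eta .
\end{equation}

We choose $r_0,\xi_1,r_1,\dots,\xi_N,r_N$ in this order. The numbers $1\ge r_0>\dots>r_N$ are integer powers of two. We take $r_i$ so small that, for every $\eta$, the closed $2r_i$-neighborhood of $\partial Y_i^\eta$ in the maximum norm has measure at most $\eps$.

The function $\xi_i$ is given by Lemma~\ref{L:signs}. The family $\mathcal Y$ consists of $G_i$, the sets $Y_{i-1}^\eta$, and the dyadic subcubes of $Q_0$ of side at least $2^{-m}$. The integers $d=d_{m,i}$ are chosen so that
\begin{equation}\label{strips}
\text{the intervals $[d-3l,d+3l]$ attached to distinct pairs $(m,i)$ are disjoint.}
\end{equation}
Finally, $L=L_{m,i}$ is so large that the following also hold for all $g,g'$ adapted to a unit lattice cube $P$.
\begin{enumerate}[(L1)]
\item If $g$ and $g'$ are at distance at least $r_{i-1}$ in $\R^{n+1}$, then $g^{-1}x$ and $g'^{-1}x$ lie in different cells for all $x\in P$ outside a set of measure $\eps$.
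\item The boxes of $\D_{L+l,L+d+l}$ in $P$ on which $\chi_{G_i}\circ g^{-1}$ or $\xi_i\circ g^{-1}$ is not constant have total measure $O_m(\eps)$.
\end{enumerate}
Condition (L1) holds for large $L$ because, when $P=\overline{Q_0}$, the maps $g^{-1}-g'^{-1}$ range over a compact set of nonzero affine maps. In (L2), the faces of the cells account for a measure $O(2^{-l})$, and $\partial G_i$ for a measure tending to $0$ as $L\to\infty$.

\subsection{Unions of homothets}
Fix $m$. A \emph{node} of level $i\in\{0,\dots,N\}$ and scale $h\in2^\Z$ is a half-open dyadic cube $v\subset\rn\times[h,2h)$ of side $r_ih$. We write $|v|=i$. The nodes form trees under inclusion, whose roots are the nodes of level $0$. Denote by $v_i(g)$ the node of level $i$ containing $g$.

If $g,g'\in v$ and $|v|=i$, then $g^{-1}g'$ and its inverse move the points of $Q_0$ by at most $2r_i$ in the maximum norm. Hence
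\begin{equation}\label{near}
\Bigl|\bigcup_{g'\in v}\bigl(g'Y_i^\eta\mathbin{\triangle}gY_i^\eta\bigr)\Bigr|\le(2h)^n\eps\quad\text{for $g\in v$.}
\end{equation}

\begin{lemma}\label{L:flow}
Every finite set $\Gamma$ of homothecies carries a positive measure $\sigma$, of total mass $\|\sigma\|$, with the following properties.
\begin{enumerate}[\rm(a)]
\item $\bigl|\bigcup_{g\in\Gamma}gE\bigr|\le C\|\sigma\|$, where $C$ depends only on $n$.
\item Put $\delta(v)=2^{|v|}\sigma(v)/(Vh^n)$ for a node $v$ of scale $h$. Then $\sum_{i=0}^{N-1}\delta(v_i(g))\le4$ for every $g$ in the support of $\sigma$.
\item The cubes $g\overline{Q_0}$, with $g$ in the support of $\sigma$, cover no point more than $2^{-n}J$ times, and the sum of their measures is at most $J\|\sigma\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider only the nodes that meet $\Gamma$, and choose $g_v\in\Gamma\cap v$ for each of them. Let $F(s)=s/2-s^2/16$ for $0\le s\le4$, and $F(s)=1$ for $s\ge4$. For $s>0$,
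\begin{equation}\label{F}
\min\{s/4,1\}\le F(s)\le1,\qquad\frac{2F(s)}s\le1-\frac{F(s)}4,\qquad\frac{1+e^{-s}}2\ge e^{-F(s)}.
\end{equation}
For $s\le4$, the last inequality follows from $\cosh(s/2)\ge1+s^2/8\ge e^{s^2/16}$.

Set $y_v=1$ if $|v|=N$. If $|v|<N$, let $s_v$ be the sum of $y_w$ over the children $w$ of $v$, and set $y_v=F(s_v)$. Then $4^{-N}\le y_v\le1$. Call $v$ \emph{full} if $|v|=N$ or $s_v\ge4$. A node that is not full has fewer than $4^{N+1}$ children.

\emph{Step 1: one root.} We claim that, for a root $o$ of scale $h$,
\begin{equation}\label{root}
\Bigl|\bigcup_{g\in\Gamma\cap o}gE\Bigr|\le CVh^ny_o .
\end{equation}
By scaling, let $h=1$. Let $\mathcal T$ be the set of nodes in $o$ with no full proper ancestor. It has at most $J$ elements. Fix $\eta$, write $Y_i=Y_i^\eta$, and define
\[
W_i=\prod_{\substack{v\in\mathcal T\text{ full}\\|v|\le i}}\bigl(1-\chi_{g_vY_{|v|}}\bigr)\prod_{\substack{v\in\mathcal T\text{ not full}\\|v|=i}}\exp\bigl(-s_v\chi_{g_vY_i}\bigr).
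\]
Each $g\in\Gamma\cap o$ lies in a full node $v\in\mathcal T$, and $gY_N\subset gY_{|v|}$. By \eqref{near},
\[
\Bigl|\bigcup_{g\in\Gamma\cap o}gY_N\Bigr|\le\int(1-W_N)+O_m(\eps).
\]

Let $i\ge1$, and let $\widetilde W_i$ be obtained from $W_i$ on replacing $\xi_i$ by random signs. Lemma~\ref{L:signs}, applied on a bounded number of unit cubes, gives $\int(1-W_i)=\int(1-\Ex\widetilde W_i)+O_m(\eps)$.

At a fixed point $x$, each factor of level $i$ is a nonnegative non-increasing function of the indicator that one cell has sign $\eta_i$. Distinct cells are independent, and non-increasing functions of the same variable are positively correlated. So the expectation of the product is at least the product of the expectations. By \eqref{F}, and since $\frac12\ge e^{-1}$,
\[
\Ex\widetilde W_i\ge\prod_{\substack{v\in\mathcal T\text{ full}\\|v|<i}}\bigl(1-\chi_{g_vY_{|v|}}\bigr)\prod_{\substack{v\in\mathcal T\\|v|=i}}\exp\bigl(-y_v\chi_{g_vY_{i-1}}\bigr).
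\]
In the last product, replace each $g_v$ by the homothecy chosen for the parent of $v$. By \eqref{near}, this changes the right-hand side on a set of measure $O_m(\eps)$, and it turns it into $W_{i-1}$. Hence $\int(1-W_i)\le\int(1-W_{i-1})+O_m(\eps)$.

Finally, $\int(1-W_0)\le4y_o|g_oY_0|\le2^{n+2}y_o|Y_0|$. Sum over $\eta$ and use \eqref{Y}. The total error is at most $4^{-N}\le Vy_o$ if $\eps$ is small, and \eqref{root} follows.

\emph{Step 2: selection of roots.} For each root $o$ of scale $h$, fix a closed cube of side $3h$ containing $g\overline{Q_0}$ for all $g\in o$. Apply the Vitali covering lemma $4^N$ times in succession, each time to the cubes not yet selected. The selected cubes cover no point more than $4^N$ times. The remaining ones are covered by the triples of the cubes selected in any one round. So their union has measure at most $9^n4^{-N}\sum h^n\le9^n\sum Vh^ny_o$, where the sums run over the selected roots. Give mass $\sigma(o)=Vh^ny_o$ to each selected root, and no mass to the others. Together with \eqref{root}, this proves (a).

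\emph{Step 3: distribution of the mass.} Starting from the selected roots, retain all the children of a node if there are at most $4^{N+1}$ of them. Otherwise retain exactly $4^{N+1}$. The sum $s_v'$ of $y_w$ over the retained children still satisfies $F(s_v')=y_v$. Set $\sigma(w)=\sigma(v)y_w/s_v'$ for these children, and put the mass of each retained node $v$ of level $N$ at $g_v$. A selected root has mass at least $4^{-N}h^n$ and contains at most $4^{N(N+1)}$ points of the support. This gives (c).

Let $\rho(v)=\delta(v)/y_v$, so that $\rho(o)=1$. For a retained child $w$ of $v$, \eqref{F} gives
\[
\rho(w)=\rho(v)\,\frac{2y_v}{s_v'}\le\rho(v)-\frac{\delta(v)}4 .
\]
Summing along a branch yields (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:transfer}]
(i) Let $Q\subset Q_0$ be a dyadic cube of side at least $2^{-m}$. By \eqref{mix}, with all the $g_j$ equal to the identity,
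\[
\Bigl|\int_Q(\kappa_N-\kappa_0)\Bigr|=O_m(\eps)\le\frac1{2m}.
\]
As $V$ and $N$ are constant along the occurrences of a kernel, (i) follows. We also obtain
\begin{equation}\label{sizeE}
2^N|E|\ge V/2\ge1/2 .
\end{equation}

(ii) The sets being open, it suffices to consider finitely many pairs $(m,g)$ satisfying \eqref{bad}. Let $\Gamma_m$ be the set of homothecies paired with $m$, and let $\sigma_m$ be the measure given by Lemma~\ref{L:flow}. We have to show that $\sum_m\|\sigma_m\|\le C\int f\log(e+f)$.

\emph{Step 1: cutting at the levels $T_j$.} Set
\[
f_j=f\chi_{\{T_{j-1}<f\le T_j\}},\qquad a^j=2^{-j}+f_j,\qquad\bar a^m=\sum_{j=1}^ma^j .
\]
For $g\in\Gamma_m$, let $u_i(g)=V^{-1}\int(\bar a^m\circ g)\,\kappa_i$. Since $\bar a^m\le1+f$, the second condition in \eqref{bad} gives $u_0(g)\le3$. By the third condition, \eqref{Tm} and \eqref{sizeE}, the mean of $f\chi_{\{f>T_m\}}$ on $gE$ is at most $2$. So the mean of $\bar a^m$ on $gE$ exceeds $8$, and $u_N(g)>4$ by \eqref{sizeE}. Let $\tau(g)$ be the first index $i$ with $u_i(g)>4$.

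If $g$ has ratio $t$, define
\[
A_{i,g}=\sigma_m(\{g\})\,\frac{2^{i-1}}{Vt^n}\,\chi_{gG_i}\quad\text{for $1\le i\le\tau(g)$},
\]
and $A_{i,g}=0$ for $i>\tau(g)$. For $\nu\in\Z$, let $\Gamma_{m,\nu}$ be the set of points of the support of $\sigma_m$ with ratio in $[2^{-\nu l},2^{l-\nu l})$. For each triple $(m,i,\nu)$, with $1\le i\le N$, set
\[
S=\sum_{g\in\Gamma_{m,\nu}}A_{i,g}\;\xi_i\circ g^{-1},\qquad
Z=\sum_{|v|=i-1}\Bigl(\sum_{g\in\Gamma_{m,\nu}\cap v}A_{i,g}\Bigr)^2 .
\]
By \eqref{round},
\[
\sum_{i,\nu}\int\bar a^mS=\int\bigl(u_{\tau(g)}(g)-u_0(g)\bigr)\,d\sigma_m(g)\ge\|\sigma_m\| .
\]
The inner sum in $Z$ is at most $\delta(v)$. By \eqref{Gk} and the definition of $\tau$, we have $\int\bar a^mA_{i,g}\le4\sigma_m(\{g\})$. Hence Lemma~\ref{L:flow}(b) gives
\[
\sum_{i,\nu}\int\bar a^mZ\le16\|\sigma_m\| .
\]

Say that two nodes of the same level \emph{touch} if their closures meet. A node touches at most $c_n$ nodes, itself included, where $c_n$ depends only on $n$. Put $\beta=1/(16c_n)$ and
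\[
b=b_{m,i,\nu}=\beta S-\tfrac12c_n\beta^2Z .
\]
Then
\begin{equation}\label{blow}
\sum_{i,\nu}\int\bar a^m\,b\ge\frac\beta2\|\sigma_m\| .
\end{equation}

\emph{Step 2: one triple.} Let $\Delta_{m,i,\nu}$ be the translate by $(\nu l,\nu l)$ of the square
\[
[L-2l,L+l]\times[L+d-2l,L+d+l].
\]
We claim that, for $j\le m$,
\begin{equation}\label{bup}
\int a^j\,b\le I(a^j,\Delta_{m,i,\nu})+O_m(\eps)\sum_{g\in\Gamma_{m,\nu}}|gQ_0| .
\end{equation}
By a dyadic dilation, let $\nu=0$. The function $b$ is supported in at most $3^n\sum_g|gQ_0|$ unit lattice cubes $P$. A closed cube of side at least $1$ that meets $P$ contains a vertex of $P$. By Lemma~\ref{L:flow}(c), at most $J$ homothecies contribute to $b$ on $P$, and they are adapted to $P$. In particular $|b|=O_m(1)$. Since $2^{-m}\le a^j\le1+T_m$, the function $p_\Delta$ associated with $a^j$ is $O_m(1)$ as well.

By (L2), replacing $a^j$ by its conditional expectation on $\D_{L+l,L+d+l}$ changes $\int_Pa^jb$ by $O_m(\eps)$. In view of \eqref{gibbs}, it remains to check that
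\[
\int_Pp_\Delta(e^b-1)\le O_m(\eps).
\]
By Lemma~\ref{L:signs}, we may replace $e^b$ by its expectation when $\xi_i$ is replaced by random signs in $S$. The functions $A_{i,g}$ are kept fixed here. This is legitimate because \eqref{mix} holds for all admissible $p$ and $G$ simultaneously.

Nodes of level $i-1$ and scale at least $1$ that do not touch are at distance at least $r_{i-1}$. By (L1), for $x\in P$ outside a set of measure $O_m(\eps)$, two terms of $S(x)$ involve the same cell only if their nodes touch. Group the terms by cells. The sum of the squares of the resulting coefficients is then at most $c_nZ(x)$. Since $\cosh s\le e^{s^2/2}$, the expectation of $e^{b(x)}$ is at most $1$ for such $x$. This proves \eqref{bup}.

\emph{Step 3: summation.} Sum \eqref{bup} over $j\le m$, $i$ and $\nu$. By Lemma~\ref{L:flow}(c), the errors add up to $O_m(\eps)\|\sigma_m\|$, which is at most $\beta\|\sigma_m\|/4$ for small $\eps$. By \eqref{strips}, squares $\Delta_{m,i,\nu}$ with distinct pairs $(m,i)$ are disjoint. For a fixed pair they cover no unit lattice square more than three times. Thus \eqref{blow} and Lemma~\ref{L:entropy} yield
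\[
\frac\beta4\sum_m\|\sigma_m\|\le3\sum_j\int a^j\log(2^ja^j)\le3\sum_j\int f_j\bigl(1+\log(1+2^jf_j)\bigr).
\]
For $j\ge2$ we have $f_j>e^{j-1}$ wherever $f_j\ne0$. Hence the last sum is at most $C\int f\log(e+f)$.
\end{proof}

\section{Proof of the main results}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{T:index}]
Since $L^\infty\subset L^\Phi$, the basis $\B$ is a density basis. By Lemma~\ref{L:test} and convexity, $\Psi$ dominates $\phi_\B$ whenever $\B$ differentiates $L^\Psi$. In particular $\Phi$ dominates $\phi_\B$, and $L^\Phi$ is optimal if the two functions are equivalent.

Suppose that $\phi_\B$ does not dominate $\Phi$. Then there are numbers $1\le t_1<t_2<\dots$ tending to infinity with $\Phi(t_j)>\phi_\B(j2^jt_j)$. Apply Lemma~\ref{L:enlarge} with $S_j=jt_j$. The basis differentiates $L^\Theta$, and $\Theta(jt_j)<\Phi(t_j)$ for every $j$. So $\Theta$ does not dominate $\Phi$, and $L^\Phi$ is not optimal.

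Finally, if $\Phi$ is equivalent to $\phi_\B$, then $\Phi$ is finite-valued, and $\Phi(2t)\le\phi_\B(c_1t)$ for some $c_1>0$ and all large $t$. Lemma~\ref{L:test} with $c=1/c_1$ gives $\Phi(2t)\le C(\Phi(t)+1)$. Thus $I_\Phi<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gap}]
As $\phi_\B$ is non-decreasing, polynomial growth implies \eqref{poly}. Inequality \eqref{gap} follows from Lemma~\ref{L:flat} if $\inf_{E\in\B}|E|/|\conv E|>0$, and from Lemma~\ref{L:dust} otherwise. If a basis differentiates $L^\Phi$ with $\Phi(t)=o(t\log t)$, its halo function is $o(u\log u)$ by Lemma~\ref{L:test}. It has polynomial growth and violates \eqref{gap}, so the basis is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:real}]
Let $\mathcal K$ be the family of kernels $k$ such that $\int fk\le2\|f\|_{\Phi,Q_0}$ for all $f\ge0$. We first check that
\begin{equation}\label{norming}
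\sup_{k\in\mathcal K}\int fk\ge\tfrac14\|f\|_{\Phi,Q_0}\quad\text{for $f\ge0$.}
\end{equation}
By the Lorentz--Luxemburg theorem \cite[Chapter 1, Theorem 2.7]{BS}, the norm $\|f\|_{\Phi,Q_0}$ is the supremum of $\int_{Q_0}fw$ over the nonnegative $w$ in the unit ball of the associate space. Such a $w$ has integral at most $1$. Its conditional expectations $w_j$ on the dyadic cubes of side $2^{-j}$ lie in the same ball, by Jensen's inequality. Choose a rational-valued $k'$, constant on these cubes, with $w_j/4\le k'\le w_j/2$. Then $k'+(1-\int k')\chi_{Q_0}\in\mathcal K$. Letting $j\to\infty$ and using Fatou's lemma, we get \eqref{norming}.

Let $\B$ consist of all homothets of the sets $E_m$ given by Proposition~\ref{P:transfer}. Let $x$ be an interior point of $gQ_0$, and let $k\in\mathcal K$. Take the subsequence in part (i) of the proposition. As $k>0$ on $Q_0$, there are points $y_m\in E_m$ converging to $g^{-1}x$ along it. The sets $g(E_m+g^{-1}x-y_m)$ contain $x$ and have diameter at most $\diam gQ_0$. The means of $f$ over them tend to $\int(f\circ g)k$, by weak$^*$ convergence and the continuity of translations in $L^1$. Thus \eqref{lower} follows from \eqref{norming}.

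To prove \eqref{upper}, we may assume by monotone convergence that $f$ is bounded, with bounded support. The hypotheses on $\Phi$ give $t\log(e+t)\le C\Phi(t)$ for all $t\ge0$. Let $\Omega$ be the union of the open cubes on which the mean of $\Phi(f)+f\log(e+f)$ exceeds $1$. By the Hardy--Littlewood maximal theorem, $|\Omega|\le C\int\Phi(f)$. If $gE_m\not\subset\Omega$, then $\|f\|_{\Phi,gQ_0}\le1$, and the last two conditions in \eqref{bad} hold. Hence $\{M_\B f>10\}\setminus\Omega$ is covered by the sets in part (ii) of the proposition, and \eqref{upper} follows.

Inequality \eqref{upper} gives $\phi_\B(u)\le C\Phi(10u)$. If $A\subset Q_0$ and $|A|=1/\Phi(u)$, then $\|\chi_A\|_{\Phi,Q_0}=1/u$. So \eqref{lower} gives $\phi_\B(5u)\ge\Phi(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $L^\Phi$ be the optimal domain of a basis $\B$ in $\rn$, $n\ge1$. By Theorem~\ref{T:index}, $I_\Phi<\infty$ and $\Phi$ is equivalent to $\phi_\B$, which therefore has polynomial growth. If $\B$ is regular, then $\Phi$ is equivalent to $t$. Otherwise $\Phi$ dominates $t\log t$, by Theorem~\ref{T:gap}.

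Conversely, $L^1$ is the optimal domain of the basis of open cubes. Assume that $n\ge2$, that $\Phi$ dominates $t\log t$, and that $I_\Phi<\infty$. We may take $\Phi$ normalized. Let $\B$ be the basis of Theorem~\ref{T:real}. If $f\in L^\Phi$, then $\int\Phi(c|f|)<\infty$ for every $c>0$, because $I_\Phi<\infty$. So \eqref{upper} implies \eqref{tail}, and $\B$ differentiates $L^\Phi$. This space is optimal by Theorem~\ref{T:index}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:bes}]
The halo function of $\B$ is finite-valued, so $\B$ is a density basis. Enumerate the dyadic subcubes of $Q_0$ as $P_1,P_2,\dots$ Since $I_\Phi=\infty$, there are $t_j\ge1$ with $\Phi(2t_j)\ge2^{j+2}\Phi(t_j)$. Choose sets $A_j\subset P_j$ with $|A_j|=2^{-j-1}|P_j|/\Phi(t_j)$, and set $f=\sup_jt_j\chi_{A_j}$. Then
\[
\int\Phi(f)\le\tfrac12,\qquad|\{f\ne0\}|\le\tfrac12,\qquad\|f\|_{\Phi,P_j}\ge\tfrac12\quad\text{for every $j$}.
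\]
By \eqref{upper} and convexity, $|\{M_\B f>10t\}|\le C/t$ for $t\ge1$. Hence $M_\B f<\infty$ a.e. On the other hand, \eqref{lower} shows that the upper limit of the averages in \eqref{diff} is at least $\frac18$ a.e. in $Q_0$. Since $f$ vanishes on at least half of $Q_0$, it is not differentiated by $\B$.
\end{proof}

\end{document}
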